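\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate, mathrsfs}

\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mD}{\mathscr{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A Direct Approach to Invariant Subspaces of Generalized Volterra and Differentiation Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aleman and Bergman determined the unicellular quasi-nilpotent right inverses of a generalized differentiation operator, as well as its residual subspaces. We give short proofs of both theorems which use neither de Branges' ordering theorem nor canonical systems. The resolvent of a right inverse differs by a rank one term from an operator given by Cauchy transforms, so a certain $2\times2$ determinant vanishes. This identity reduces both theorems to one lemma of Heins type on pairs of entire functions, which we prove in full.
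\end{abstract}

\section{Introduction}

An operator is called \emph{unicellular} if any two of its closed invariant subspaces are comparable by inclusion. The basic example is integration from the origin on $L^2(0,1)$, whose invariant subspaces were found by Agmon \cite{Ag}, Brodskii \cite{Br} and Donoghue \cite{Do} in answer to a question of Gelfand. Integration from an interior point is also quasi-nilpotent, but it is not unicellular. The corresponding problem for differentiation on $C^\infty(0,1)$ was taken up by Aleman and Korenblum \cite{AK}, who described the invariant subspaces on which the operator has empty spectrum.

Aleman and Bergman \cite{AB} extended these results to the following setting, which includes regular Schr\"odinger operators and a large class of canonical systems.

\begin{definition}
Two operators $D,V$ on a separable Hilbert space $H$ form an \emph{admissible pair} if
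\begin{enumerate}[(i)]
\item $D$ is closed, its domain $\mD(D)$ is dense, and $\dim\ker D=1$,
\item some restriction $A$ of $D$ is self-adjoint and has compact resolvent,
\item $V$ is compact, $\sigma(V)=\{0\}$, $VH\subset\mD(D)$ and $DV=I$.
\end{enumerate}
\end{definition}

Fix $0\ne\phi_0\in\ker D$ and put
$$\phi_\la=(I-\la V)^{-1}\phi_0,\qquad \cW x(\la)=\ip{x}{\phi_{\bar\la}},\qquad x\in H,\ \la\in\bC.$$
The transform $\cW$ maps $H$ unitarily onto a space $e^{-i\alpha z}\cH(E)$, where $\alpha\in\bR$ and $\cH(E)$ is a regular de Branges space (Theorem \ref{model} below). With $\tau(E)$ the exponential type of $E$, we write
$$\beta_-=-\tau(E)-\alpha,\qquad \beta_+=\tau(E)-\alpha,\qquad s_\beta(z)=\frac{1-e^{i\beta z}}{z}.$$
For $\beta\in[\beta_-,\beta_+]$ the function $s_\beta$ lies in $\cW H$, and the operators
\begin{equation}\label{Vbeta}
V_\beta=V+\ip{\,\cdot\,}{\cW^{-1}s_\beta}\phi_0,\qquad \beta_-\le\beta\le\beta_+,
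\end{equation}
are all the quasi-nilpotent right inverses of $D$ (Proposition \ref{inverses}). The unicellularity theorem of \cite{AB} says that they behave as in the classical case.

\begin{theorem}\label{main}
For every admissible pair $D,V$, the unicellular quasi-nilpotent right inverses of $D$ are precisely $V_{\beta_+}$ and $V_{\beta_-}$. These two operators are equal if and only if $\tau(E)=\alpha=0$.
\end{theorem}

The second theorem of \cite{AB} concerns the space $C^\infty(D)=\bigcap_n\mD(D^n)$, with the topology given by the seminorms $\|D^jx\|$, $j\ge0$. A closed $D$-invariant subspace $\cJ$ of this space is \emph{residual} if $D-\la I$ is a bijection of $\cJ$ for every $\la\in\bC$. For a subspace $M\subset H$ let
$$\cJ_M=\{x\in C^\infty(D):\ D^jx\in M\text{ for all }j\ge0\}.$$

\begin{theorem}\label{residual}
Let $\cJ$ be residual and let $M$ be its closure in $H$.
\begin{enumerate}[(i)]
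\item If $M\ne H$, then $M$ is invariant for some $V_\beta$ and $\cJ=\cJ_M$.
\item If $M=H$, then $\cJ=\cJ_{V_\beta C^\infty(D)}$ for some $\beta\in[\beta_-,\beta_+]$, and $\cJ$ is not of the form $\cJ_{M'}$ with $M'$ closed in $H$.
\end{enumerate}
\end{theorem}

The proofs in \cite{AB} go through the structure theory of de Branges spaces. Nearly invariant subspaces are first identified as exponential multiples of de Branges subspaces (see also Malman \cite{Ma}), and these are then compared by the ordering theorem \cite[Theorem 35]{dB}. Non-unicellularity for interior $\beta$ is obtained from the inverse spectral theorem for canonical systems and the Krein--de Branges formula for the type.

The purpose of this paper is to prove Theorems \ref{main} and \ref{residual}, together with the model, without any of these tools. We quote only classical facts about functions of bounded type, including Krein's theorem, and the formula for the reproducing kernel of $\cH(E)$. Two incomparable invariant subspaces give a diagonal $2\times2$ matrix of resolvent coefficients. Since this is a rank one perturbation of a matrix of Cauchy transforms, its diagonal entries cannot be large at the same point. When $\beta=\beta_\pm$, the same identity shows that one of them has exponential type zero, and this is already a contradiction. The invariant subspaces never have to be identified, and the argument is the same whether $\tau(E)$ is zero or positive.

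Several ingredients come from earlier work. The idea of attaching to two subspaces a pair of entire functions with small minimum is the core of de Branges' proof of the ordering theorem; see \cite{dB,Ro}, and \cite{ABB} for extensions to Cauchy--de Branges spaces. The lemma which excludes such pairs goes back to Heins \cite{He} and de Branges, and Kulikov \cite[Theorem 1.1]{Ku} showed that only one of the two functions needs to have zero type. We prove the variant needed here by Carleman's method, in the first order form used by Alt, Caffarelli and Friedman \cite{ACF}. The model, Proposition \ref{inverses} and the use of division in annihilators follow \cite{AB}, with some shortcuts. Our contribution is the direct passage from the lemma to the two theorems.

Section \ref{sec:prelim} collects the function theory, and Section \ref{sec:model} constructs the model. Theorem \ref{main} is proved in Section \ref{sec:volterra} and Theorem \ref{residual} in Section \ref{sec:D}.

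\section{Preliminaries}\label{sec:prelim}

We write $e_\beta(z)=e^{i\beta z}$ and $f^\#(z)=\overline{f(\bar z)}$, and $H^2$ denotes the Hardy space of the upper half-plane $\bC_+$. An analytic function $h$ in $\bC_\pm$ has \emph{bounded type} if it is a quotient of two bounded analytic functions. Its \emph{mean type} is
$$m_\pm(h)=\limsup_{y\to+\infty}\frac{\log|h(\pm iy)|}{y}.$$
Thus $m_+(e_\beta)=-\beta$, $m_-(e_\beta)=\beta$, and the mean type of a sum is at most the larger of the two mean types. We use the following standard consequences of the Nevanlinna factorization \cite[Chapter 1]{dB}. For nonzero functions of bounded type the mean type is finite, and it is additive on products. Every $h\in H^2$ has $m_+(h)\le0$, and for $\delta\ge0$ we have $m_+(h)\le-\delta$ if and only if $h\in e_\delta H^2$.

Let $\cC$ be the algebra of entire functions of bounded type in both half-planes. For the next result see \cite[Lecture 16]{Le}.

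\begin{theorem}[Krein]
A nonzero $f\in\cC$ has finite exponential type, given by $\tau(f)=\max\{m_+(f),m_-(f)\}$.
\end{theorem}

It has three consequences for nonzero $f\in\cC$.
\begin{enumerate}[(a)]
\item $m_+(f)+m_-(f)\ge0$. Indeed, multiply $f$ by the $e_\beta$ which makes the two mean types equal.
\item $f$ does not tend to $0$ at both ends of the imaginary axis. Otherwise it has type zero, and it vanishes by the Phragm\'en--Lindel\"of and Liouville theorems.
\item If $f$ has no zeros, it is a constant multiple of some $e_\beta$, $\beta\in\bR$. This follows from Hadamard's theorem and the integrability of $\log|f(t)|/(1+t^2)$ on $\bR$.
\end{enumerate}

An entire function $E$ is a \emph{Hermite--Biehler (HB) function} if $|E^\#|<|E|$ in $\bC_+$. The de Branges space $\cH(E)$ consists of the entire $f$ with $f/E,\,f^\#/E\in H^2$, and $\|f\|=\|f/E\|_{L^2(\bR)}$. Its reproducing kernel is \cite[Theorem 19]{dB}
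\begin{equation}\label{kE}
k^E_w(z)=\frac{E(z)\overline{E(w)}-E^\#(z)\overline{E^\#(w)}}{2\pi i(\bar w-z)}.
\end{equation}
We call $E$ \emph{regular} if $1/E\in(z+i)H^2$. In that case $E\in\cC$ and $\tau(E)=m_+(E)$.

Let us say that a function $\rho$ on $\bC\setminus\bR$ is \emph{small} if
$$\rho(w)=O(|w|)\ \text{ for }|\im w|\ge1,\qquad\text{and}\qquad \rho(iy)\to0\ \text{ as }y\to\pm\infty.$$
Given a positive measure $\mu$ on $\bR$ and a function $h$ with $h/(t+i)\in L^1(\mu)$, consider the Cauchy transform
$$K[h](w)=\int_\bR\frac{h(t)}{t-w}\,d\mu(t),\qquad w\in\bC\setminus\bR.$$
It is small, by the inequality $|t+i|/|t-w|\le1+|w+i|/|\im w|$ and dominated convergence. It has bounded type in $\bC_\pm$, because $K[h]=\text{const}+(w+i)K[h/(t+i)]$ and the last transform is a linear combination of four functions whose imaginary parts have constant sign in each half-plane. Being small, it satisfies $m_\pm(K[h])\le0$.

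The following variant of the results of Heins, de Branges and Kulikov is the analytic basis of the paper.

\begin{lemma}\label{pair}
Let $F,G\in\cC$. If $m_\pm(F)\le0$ and $\min\{|F|,|G|\}$ is small, then $F\equiv0$ or $G\equiv0$.
\end{lemma}

\begin{proof}
Suppose that both functions are nonzero. If one were a polynomial, the other would tend to $0$ along the imaginary axis, contrary to (b). Hence
$$F_1=\frac{F-F(0)}{Cz},\qquad G_1=\frac{G-G(0)}{Cz}$$
are nonconstant, and for a large constant $C$ we have $\min\{|F_1|,|G_1|\}\le1$ when $|\im z|\ge1$. Let $\chi(t)=\int_0^te^{-1/s}ds$ for $t>0$ and $\chi(t)=0$ otherwise, and put $u=\chi(\log|F_1|)$, $v=\chi(\log|G_1|)$. These functions are smooth, subharmonic, nonnegative and unbounded, and $uv=0$ outside the strip $|\im z|<1$. By Krein's theorem, $u(z)=o(|z|)$ and $v(z)=O(|z|)$ at infinity.

The Dirichlet integral $I_u(r)=\int_{|z|<r}|\nabla u|^2\,dx\,dy$ is positive for large $r$. Since $u\Delta u\ge0$, Green's formula gives
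\begin{equation}\label{green}
I_u(r)\le\int_{|z|=r}u\,u_r\,ds=\frac r2\,\frac{d}{dr}\int_0^{2\pi}u(re^{i\theta})^2d\theta.
\end{equation}
Divide by $r$ and integrate over $[r,2r]$ to get $I_u(r)\log2\le\pi\max_{|z|=2r}u^2$. The same holds for $v$, so that
\begin{equation}\label{upper}
I_u(r)I_v(r)=o(r^4).
\end{equation}

For a lower bound, let $r$ be large and let $\ell_u$ be the length of the part of the circle $|z|=r$ where $u>0$. If $u$ has a zero on this circle, Wirtinger's inequality on each arc of positivity gives $\|u\|\le(\ell_u/\pi)\|u_s\|$, where $u_s$ is the tangential derivative and the norms are those of $L^2(ds)$. Then by \eqref{green}
$$I_u(r)\le\frac{\ell_u}{\pi}\|u_s\|\,\|u_r\|\le\frac{\ell_u}{2\pi}I_u'(r),\qquad\text{that is,}\qquad(\log I_u)'\ge\frac{2\pi}{\ell_u}.$$
The strip meets the circle in a set of length at most $2\pi$, so $\ell_u+\ell_v\le2\pi(r+1)$. If both $u$ and $v$ have zeros on the circle, it follows that
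$$(\log I_uI_v)'\ge\frac{2\pi}{\ell_u}+\frac{2\pi}{\ell_v}\ge\frac{8\pi}{\ell_u+\ell_v}\ge\frac4{r+1}.$$
If one of them, say $u$, has no zero there, then $\ell_v\le2\pi$ and $(\log I_uI_v)'\ge(\log I_v)'\ge1\ge4/(r+1)$. Integration gives $I_u(r)I_v(r)\ge cr^4$ for some $c>0$ and all large $r$, which contradicts \eqref{upper}.
\end{proof}

\section{The model}\label{sec:model}

From $\phi_\la=\phi_0+\la V\phi_\la$ we get $D\phi_\la=\la\phi_\la$. Conversely, $Dx=\la x$ implies $(I-\la V)x\in\ker D$, so $\phi_\la$ spans $\ker(D-\la I)$. The eigenvectors of $A$ are complete in $H$, hence $\cW$ is injective. We give $\cH=\cW H$ the norm which makes $\cW$ unitary. It is then a Hilbert space of entire functions with reproducing kernel $k_w(z)=\ip{\phi_{\bar w}}{\phi_{\bar z}}$.

Since $V\phi_\la=(\phi_\la-\phi_0)/\la$, the quasi-nilpotent operator $L=\cW V^*\cW^{-1}$ is the backward shift $Lf=(f-f(0))/z$. Taking $f\in\cH$ with $f(0)=1$ we see that
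\begin{equation}\label{one}
1=f-zLf\in\cH+z\cH.
\end{equation}

\begin{theorem}\label{model}
There are $\alpha\in\bR$ and a regular HB function $E$ without real zeros such that multiplication by $e_\alpha$ is a unitary map of $\cH$ onto $\cH(E)$.
\end{theorem}

\begin{proof}
Choose a real $c\notin\sigma(A)$ and let $T=(A-cI)^{-1}$. For $x\in\mD(D)$ the vector $x-T(D-cI)x$ lies in $\ker(D-cI)$. Therefore
$$(\bar z-c)T\phi_{\bar z}=\phi_{\bar z}-\overline{a(z)}\,\phi_c$$
with an entire function $a$. Put $b(z)=(z-c)\ip{\phi_c}{\phi_{\bar z}}$. Multiplying the equality $\ip{T\phi_{\bar w}}{\phi_{\bar z}}=\ip{\phi_{\bar w}}{T\phi_{\bar z}}$ by $(\bar w-c)(z-c)$ we obtain
\begin{equation}\label{kernel}
(z-\bar w)k_w(z)=b(z)\overline{a(w)}-a(z)\overline{b(w)}.
\end{equation}
As $k_w\ne0$, the functions $a,b$ have no common zero, and the choice $w=\bar z$ gives $ba^\#=ab^\#$. Hence $(a^\#,b^\#)=U\cdot(a,b)$, where $U$ is entire and $UU^\#=1$.

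Let $\omega$ be an entire square root of $U$. Then $\omega\omega^\#=1$, and $\omega a$, $\omega b$ are real on $\bR$. The function $E=\sqrt\pi\,\omega(a-ib)$ thus has no real zeros, and by \eqref{kernel} the right-hand side of \eqref{kE} equals $\omega(z)\overline{\omega(w)}k_w(z)$. Positivity for $z=w\in\bC_+$ shows that $E$ is an HB function, and equality of the kernels shows that $\omega\cH=\cH(E)$ isometrically.

By \eqref{one}, both $\omega/E$ and $\omega^\#/E$ belong to $(z+i)H^2$. Their quotient $U=1/U^\#$ is therefore in $\cC$, and by (c), $\omega$ is a unimodular constant times some $e_\alpha$. One of $\omega,\omega^\#$ has modulus at least $1$ throughout $\bC_+$, so $1/E\in(z+i)H^2$.
\end{proof}

From now on all Cauchy transforms are taken with respect to $d\mu=|E(t)|^{-2}dt$. Note that
\begin{equation}\label{mu}
\ip fg=\int_\bR f\bar g\,d\mu\quad(f,g\in\cH),\qquad\int_\bR\frac{d\mu(t)}{1+t^2}<\infty.
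\end{equation}
Let $\cP_n=\cH+z\cH+\dots+z^n\cH$ and $\cP=\bigcup_n\cP_n$.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item Each $f\in\cP$ lies in $\cC$ and satisfies $m_+(f)\le-\beta_-$ and $m_-(f)\le\beta_+$.
\item If $\beta\in\bR$ and $e_\beta\in\cP$, then $\beta\in[\beta_-,\beta_+]$. In particular, $|\alpha|\le\tau(E)$. Conversely, if $\beta\in[\beta_-,\beta_+]$, then $s_\beta\in\cH$ and $e_\beta\in\cP_1$.
\item If $f\in\cP_n$, $n\ge1$, and $f(\la)=0$, then $f/(z-\la)\in\cP_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau(E)$. Every $g\in\cH(E)$ lies in $\cC$ and has $m_\pm(g)\le m_+(E)=\tau$. This gives (i), and (i) gives the first statement in (ii). By \eqref{one} that statement applies to $\beta=0$, so $|\alpha|\le\tau$.

If $\beta\in[\beta_-,\beta_+]$, then also $|\alpha+\beta|\le\tau$. Hence $e_\alpha s_\beta=(e_\alpha-e_{\alpha+\beta})/z$ and $(e_\alpha s_\beta)^\#$ are bounded in $\bC_+$ by a multiple of $|e_{-\tau}/(z+i)|$. The $H^2$ function $1/((z+i)E)$ has mean type $-\tau$, so its product with $e_{-\tau}$ is still in $H^2$. Thus $e_\alpha s_\beta\in\cH(E)$, that is, $s_\beta\in\cH$, and $e_\beta=1-zs_\beta\in\cP_1$.

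For $g\in\cH$ we have $(g-g(\la))/(z-\la)=L(I-\la L)^{-1}g\in\cH$. Now (iii) follows from
\[
\frac{z^jg-\la^jg(\la)}{z-\la}=\frac{z^j-\la^j}{z-\la}\,g+\la^j\,\frac{g-g(\la)}{z-\la}.\qedhere
\]
\end{proof}

\begin{example}
Let $D=-i\,d/dt$ and $Vx(t)=i\int_0^tx(s)\,ds$ on $L^2(0,1)$, with $\phi_0=1$. Then $\cW x(z)=\int_0^1x(t)e^{-izt}dt$, $E=\sqrt{2\pi}\,e^{-iz/2}$ and $\alpha=1/2$. The interval $[\beta_-,\beta_+]$ is $[-1,0]$, and $V_\beta x(t)=i\int_{-\beta}^tx(s)\,ds$.
\end{example}

\section{Generalized Volterra operators}\label{sec:volterra}

We first determine the operators among which the unicellular ones are to be found.

\begin{proposition}\label{inverses}
The quasi-nilpotent right inverses of $D$ are the operators $V_\beta$ in \eqref{Vbeta}. The operator $L_\beta=\cW V_\beta^*\cW^{-1}$ is given by $L_\beta f=(f-f(0)e_\beta)/z$.
\end{proposition}

\begin{proof}
The bounded right inverses of $D$ are the compact operators $V+\ip{\,\cdot\,}{x}\phi_0$, $x\in H$. The adjoint of such an operator acts on $\cH$ by
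$$f\mapsto\frac{f-f(0)S}{z},\qquad S=1-z\cW x\in\cP_1.$$
An eigenvector $f$ with eigenvalue $1/\la$ satisfies $(1-z/\la)f=f(0)S$, which forces $S(\la)=0$. Conversely, if $S(\la)=0$, then $S/(z-\la)$ belongs to $\cH$ by Lemma \ref{basic} (iii) and is such an eigenvector. So the operator is quasi-nilpotent exactly when $S$ has no zeros. Since $S(0)=1$, by (c) and Lemma \ref{basic} this means that $S=e_\beta$ with $\beta\in[\beta_-,\beta_+]$.
\end{proof}

Fix $\beta\in[\beta_-,\beta_+]$ and consider the entire operator function $R_w=L_\beta(I-wL_\beta)^{-1}$. If $w\ne0$ and $h=(I-wL_\beta)^{-1}f$, then $(z-w)h=zf-wh(0)e_\beta$, and setting $z=w$ we find $h(0)=f(w)e^{-i\beta w}$. Since $h=f+wR_wf$, it follows that for all $w\in\bC$
\begin{equation}\label{R}
R_wf(z)=\frac{f(z)-f(w)e^{-i\beta w}e_\beta(z)}{z-w}.
\end{equation}
By \eqref{mu}, for $f,g\in\cH$ and nonreal $w$ we obtain
\begin{equation}\label{rankone}
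\ip{R_wf}{g}=K[f\bar g](w)-f(w)e^{-i\beta w}\,K[e_\beta\bar g](w).
\end{equation}
The last term is the product of a function depending only on $f$ and a function depending only on $g$. Both theorems rest on this fact.

\begin{proof}[Proof of Theorem \ref{main}]
By passing to orthogonal complements, $V_\beta$ is unicellular if and only if $L_\beta$ is.

\medskip\noindent\emph{The endpoints.} Let $\beta=\beta_-$, and suppose that $N_1,N_2$ are closed $L_\beta$-invariant subspaces, neither of which contains the other. Choose $f_j\in N_j$, $g_1\perp N_2$ and $g_2\perp N_1$ with $\ip{f_1}{g_1}=\ip{f_2}{g_2}=1$, and define the entire functions
$$F_{jk}(w)=\ip{(I-wL_\beta)^{-1}f_j}{g_k},\qquad j,k=1,2.$$
Then $F_{11}(0)=F_{22}(0)=1$. The Neumann series converges for all $w$, so $F_{12}=F_{21}\equiv0$. Since $(I-wL_\beta)^{-1}=I+wR_w$, formula \eqref{rankone} gives
$$F_{jk}=a_{jk}-p_jq_k,\qquad\text{where}\quad a_{jk}=K[tf_j\bar g_k],\quad p_j=wf_je_{-\beta},\quad q_k=K[e_\beta\bar g_k].$$
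In particular, $F_{jj}\in\cC$. The matrix $(p_jq_k)$ has determinant zero, that is,
\begin{equation}\label{det}
(F_{11}-a_{11})(F_{22}-a_{22})=a_{12}a_{21}.
\end{equation}
At every nonreal point one of the factors on the left has modulus at most $\max\{|a_{12}|,|a_{21}|\}$. Hence $\min\{|F_{11}|,|F_{22}|\}\le\sum_{j,k}|a_{jk}|$, and this minimum is small.

By Lemma \ref{basic} (i) we have $m_+(p_j)\le\beta-\beta_-=0$, so $m_+(F_{jj})\le0$ for both $j$. In the lower half-plane the right-hand side of \eqref{det} has nonpositive mean type, hence so does one of the factors on the left. For the corresponding $j$ we get $m_\pm(F_{jj})\le0$. By Lemma \ref{pair}, one of $F_{11},F_{22}$ vanishes identically, a contradiction.

For $\beta=\beta_+$ we have $m_-(p_j)\le\beta_+-\beta=0$, and the same argument applies with the half-planes interchanged.

\medskip\noindent\emph{The interior points.} Let $\beta_-<\beta<\beta_+$ and put
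$$N_1=\{f\in\cH:\ m_+(f)\le-\beta\},\qquad N_2=\{f\in\cH:\ m_-(f)\le\beta\}.$$
These subspaces are closed, because the two conditions say that $e_\alpha f/E\in e_{\beta-\beta_-}H^2$ and $(e_\alpha f)^\#/E\in e_{\beta_+-\beta}H^2$, respectively. They are invariant for $L_\beta$, because $m_+(e_\beta)=-\beta$ and $m_-(e_\beta)=\beta$. Moreover,
$$s_\beta-s_{\beta_+}=\frac{e_{\beta_+}-e_\beta}{z}\in N_1\setminus N_2,\qquad s_\beta-s_{\beta_-}=\frac{e_{\beta_-}-e_\beta}{z}\in N_2\setminus N_1,$$
so $L_\beta$ is not unicellular.

Finally, $V_{\beta_+}=V_{\beta_-}$ if and only if $\tau(E)=0$, and then $\alpha=0$ by Lemma \ref{basic} (ii).
\end{proof}

Since $V=V_0$, it follows that $V$ itself is unicellular exactly when $|\alpha|=\tau(E)$.

\section{$D$-invariant subspaces}\label{sec:D}

\subsection{The dual of $C^\infty(D)$}

By the Hahn--Banach and Riesz theorems, the continuous linear functionals on $C^\infty(D)$ are those of the form $\varphi(x)=\sum_{j=0}^n\ip{D^jx}{y_j}$ with $y_j\in H$. Their transforms
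$$\cW\varphi(z)=\overline{\varphi(\phi_{\bar z})}=\sum_{j=0}^nz^j\cW y_j(z)$$
fill out $\cP$. To see that $\cW\varphi$ determines $\varphi$, define the continuous functional $\psi$ by $x=VDx+\psi(x)\phi_0$, and note that $\cW\psi=1$. Applying this identity to $x,Dx,\dots,D^{n-1}x$ in turn, we can rewrite $\varphi$ as
$$\varphi(x)=\sum_{j<n}c_j\psi(D^jx)+\ip{D^nx}{y},\qquad\text{so that}\qquad\cW\varphi=\sum_{j<n}\bar c_jz^j+z^n\cW y.$$
If $\cW\varphi=0$, then all $c_j$ vanish and $y=0$.

We may therefore write $[x,f]$ for the value at $x\in C^\infty(D)$ of the functional with transform $f\in\cP$. This pairing is conjugate linear in $f$, and
\begin{equation}\label{pairing}
[x,\cW y]=\ip xy,\qquad[(D-\bar\la I)x,f]=[x,(z-\la)f].
\end{equation}
For $\beta\in[\beta_-,\beta_+]$, the equality $e_\beta=1-zs_\beta$ gives $[x,e_\beta]=\psi(x)-\ip{Dx}{\cW^{-1}s_\beta}$, that is, $x-V_\beta Dx=[x,e_\beta]\phi_0$. Together with $DV_\beta=I$ this shows that
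\begin{equation}\label{range}
[x,e_\beta]=0\iff x\in V_\beta C^\infty(D).
\end{equation}

\subsection{Residual subspaces and their annihilators}

Let $\cJ$ be residual, let $M$ be its closure in $H$, and put
$$\cN=\{f\in\cP:\ [x,f]=0\text{ for all }x\in\cJ\},\qquad N=\cN\cap\cH=\cW(M^\perp).$$
By the Hahn--Banach theorem $\cJ$ is the set of vectors annihilated by $\cN$. Since $\phi_0\notin\cJ$, we have $\cN\ne\{0\}$. The equalities $(D-\bar\la I)\cJ=\cJ$, combined with \eqref{pairing} and Lemma \ref{basic} (iii), show that $z\cN\subset\cN$ and
\begin{equation}\label{division}
f\in\cN,\ f(\la)=0\ \Longrightarrow\ \frac f{z-\la}\in\cN.
\end{equation}
The same division property holds in $N$. In particular, if $N\ne\{0\}$, its elements have no common zero.

\begin{proposition}\label{exponential}
There is $\beta\in[\beta_-,\beta_+]$ with $e_\beta\in\cN$.
\end{proposition}

\begin{proof}
Suppose first that $N=\{0\}$ and take a nonzero $f\in\cN\cap\cP_n$. It has only finitely many zeros, since dividing out $n$ zeros would produce a nonzero element of $N$. Dividing out all of them we obtain a zero-free element of $\cN$, and the assertion follows from (c) and Lemma \ref{basic} (ii).

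If $N\ne\{0\}$, choose $g\in N$ with $g(0)=1$, and put $\beta=-m_+(g)$ and $G=e_{-\beta}g$. By (a) and Lemma \ref{basic} (i) we have $\beta_-\le\beta\le m_-(g)\le\beta_+$, and hence $m_\pm(G)\ge0$. Let $h\in\cH\ominus N$. For each $f\in N$, \eqref{R} and \eqref{division} give
$$f(w)R_wg-g(w)R_wf=\frac{f(w)g-g(w)f}{z-w}\in N,$$
so that $f(w)\ip{R_wg}{h}=g(w)\ip{R_wf}{h}$. As $N$ has no common zeros, the function $F(w)=\ip{R_wg}{h}/G(w)$ is entire. Formula \eqref{rankone} now reads
$$\bigl(F+K[e_\beta\bar h]\bigr)\,G=K[g\bar h].$$
It shows that $F\in\cC$, that $m_\pm(F)\le0$, and that
$$\min\{|F|,|G|\}\le|K[e_\beta\bar h]|+|K[g\bar h]|^{1/2},$$
where the right-hand side is small. By Lemma \ref{pair}, $F\equiv0$, and in particular $\ip{L_\beta g}{h}=F(0)=0$. Since $h\perp N$ was arbitrary, $L_\beta g\in N$, and $e_\beta=g-zL_\beta g\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
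Let $\beta$ be as in Proposition \ref{exponential}. By \eqref{division} and Lemma \ref{basic}, the map $f\mapsto(f-f(0)e_\beta)/z$ takes $\cN\cap\cP_n$ into $\cN\cap\cP_{n-1}$ for $n\ge1$, and it takes $N$ into $N$. The second fact says that $M$ is invariant for $V_\beta$. The first shows, by induction on $n$, that $\cN$ is spanned by the functions $z^je_\beta$ and $z^jf$ with $j\ge0$ and $f\in N$. By \eqref{pairing} and \eqref{range} this means that
$$\cJ=\cJ_M\cap\cJ_{V_\beta C^\infty(D)}.$$

If $M\ne H$, take $g\in N$ with $g(0)=1$. Then $e_\beta=g-zL_\beta g\in N+zN$, so the functions $z^jf$, $f\in N$, already span $\cN$, and $\cJ=\cJ_M$.

If $M=H$, we get $\cJ=\cJ_{V_\beta C^\infty(D)}$. In this case an equality $\cJ=\cJ_{M'}$ with $M'$ closed in $H$ would imply $\cJ\subset M'$, hence $M'=H$ and $\phi_0\in\cJ$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} E. Abakumov, A. Baranov and Y. Belov, Krein-type theorems and ordered structure for Cauchy--de Branges spaces, \emph{J. Funct. Anal.} 277 (2019), 200--226.

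\bibitem{Ag} S. Agmon, Sur un probl\`eme de translations, \emph{C. R. Acad. Sci. Paris} 229 (1949), 540--542.

\bibitem{AB} A. Aleman and A. Bergman, Invariant subspaces for generalized differentiation and Volterra operators, arXiv:2503.08443 (2025).

\bibitem{AK} A. Aleman and B. Korenblum, Derivation-invariant subspaces of $C^\infty$, \emph{Comput. Methods Funct. Theory} 8 (2008), 493--512.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{Br} M. S. Brodskii, On a problem of I. M. Gelfand, \emph{Uspekhi Mat. Nauk} 12 (1957), no. 2, 129--132.

\bibitem{Do} W. F. Donoghue, The lattice of invariant subspaces of a completely continuous quasi-nilpotent transformation, \emph{Pacific J. Math.} 7 (1957), 1031--1035.

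\bibitem{He} M. Heins, On a notion of convexity connected with a method of Carleman, \emph{J. Analyse Math.} 7 (1959), 53--77.

\bibitem{Ku} A. Kulikov, On the Heins theorem, \emph{Studia Math.} 252 (2020), 299--310.

\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{Ma} B. Malman, Nearly invariant subspaces of de Branges spaces, arXiv:1902.10450 (2019).

\bibitem{Ro} R. Romanov, Canonical systems and de Branges spaces, arXiv:1408.6022 (2014).

\end{thebibliography}
\end{document}
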